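\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{Moment stability and large deviations without hypotheses on the projective process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi_t$ be the linearization of a stochastic differential equation on a possibly non-compact manifold $M$. The known eigenvalue characterization of the moment Lyapunov exponent $\Lambda(p)$, and the large deviation principle derived from it, assume hypoellipticity and positivity of the induced diffusion on the unit sphere bundle. We assume them only for the diffusion on $M$. We obtain the eigenvalue characterization for $p>0$, and for all real $p$ in the scalar case, under a growth condition which cannot be weakened in the scalar case. Given fast recurrence and finite moments, we prove the full large deviation principle for $t^{-1}\log\|\Phi_t\|$. The rate function has a unique zero and need not be convex. For a fixed vector $v$ we find the upper tail of $t^{-1}\log\|\Phi_tv\|$, and we show that the full principle can fail, even for an elliptic equation on a compact manifold.
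\end{abstract}

\noindent Keywords: random dynamical system, finite time Lyapunov exponent, moment stability, large deviations.

\section{Introduction}

Let $\{x_t:t\ge0\}$ be a non-explosive diffusion on a connected $d$-dimensional Riemannian manifold $M$, given by
\begin{equation}\label{x}
dx_t=X_0(x_t)dt+\sum_{j=1}^mX_j(x_t)\circ dW^j_t,\qquad L=\frac12\sum_{j=1}^mX_j^2+X_0 .
\end{equation}
Let $E\to M$ be a real vector bundle of rank $r$ with a fibre metric. We consider a linear equation on $E$ over \eqref{x}, which in a local trivialization reads
\begin{equation}\label{v}
dv_t=B_0(x_t)v_t\,dt+\sum_{j=1}^mB_j(x_t)v_t\circ dW_t^j .
\end{equation}
All coefficients are $C^\infty$. Write $\Phi_{s,t}:E_{x_s}\to E_{x_t}$ for the solution operator, $\Phi_t=\Phi_{0,t}$ and $v_t=\Phi_tv$. The main example is the linearization of \eqref{x}, for which $E=TM$. Random linear differential equations correspond to a trivial bundle. The \emph{scalar case} $r=1$ is that of $\|\Phi_t\|=e^{A_t}$ for an additive functional
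\[
A_t=\int_0^tq_0(x_s)ds+\sum_{j=1}^m\int_0^tq_j(x_s)\circ dW^j_s .
\]
We study the finite time Lyapunov exponents
\[
\lambda_t=t^{-1}\log\|\Phi_t\|,\qquad \lambda_t(v)=t^{-1}\log\|v_t\|,
\]
and the exponential growth rate $\Lambda(p)$ of $\E^x\|\Phi_t\|^p$.

The established method regards $\log\|v_t\|$ as an additive functional of the diffusion $v_t/\|v_t\|$ on the unit sphere bundle. For compact $M$ see Arnold \cite{Arn}, Arnold, Oeljeklaus and Pardoux \cite{AOP}, Stroock \cite{Str}, and Baxendale and Stroock \cite{BS}. For non-compact $M$ see Blessing, Blumenthal, Breden and Engel \cite{BBBE}, who build on Ferr\'e and Stoltz \cite{FS}, and above all Baxendale \cite{Bax}, which is our starting point. Baxendale characterizes $\Lambda(p)$ by an eigenvalue problem, assuming hypoellipticity, positivity and a four-part Lyapunov condition. The large deviation principle then follows from the G\"artner-Ellis theorem.

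For the linearized equation, this method needs its non-degeneracy hypotheses on the sphere bundle. There they may fail even when $L$ is elliptic, and they are laborious to check when they hold; see \cite{BBPS}. The Langevin example in \cite[Section 4.1]{Bax} is left unfinished for this reason.

In this paper hypoellipticity and positivity are assumed on $M$ only, and the coefficients $B_j$ satisfy no non-degeneracy condition at all. Theorem \ref{thm eigen} gives the eigenvalue characterization. In the scalar case it contains the convergence estimate of \cite[Theorem 3.2]{Bax}, under a weaker growth condition which is also necessary for that estimate. Theorem \ref{thm ldp} gives the full large deviation principle for $\lambda_t$. Since the rate function need not be convex, this cannot come from the G\"artner-Ellis theorem. One would like the same statement for each $\lambda_t(v)$. Theorem \ref{thm vector} proves its upper half, and Theorem \ref{thm counter} shows that its lower half is false. We do not treat analyticity of $\Lambda$, which fails in this generality, or the joint large deviations of all singular values.

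The closest results without smoothing on projective space concern independent random matrices. Guivarc'h and Le Page \cite{GL} construct eigenfunctions under strong irreducibility and proximality. Sert \cite{Sert} proves the large deviation principle for the norm in the completely reducible case. Barrientos and Malicet \cite{BM} replace irreducibility by simplicity of the top exponent, and obtain the rate function of a fixed vector near its zero. We need neither complete reducibility nor simplicity.

Several ideas below are borrowed. Joining long products by short connecting words is used by Feng \cite{Feng} and Sert \cite{Sert}. The reduction of positive moments to irreducible blocks is due to Feng and K\"aenm\"aki \cite{FKa}. Lemma \ref{lem conc} adapts arguments of Furstenberg and Kifer \cite{FK} and Benoist and Quint \cite{BQ}. Conditions which compare the growth at infinity with the total growth are familiar for scalar positive semigroups; see Ney and Nummelin \cite{NN}, Bansaye, Cloez, Gabriel and Marguet \cite{BCGM}, and Villemonais \cite{Vil}. Daures \cite{Dau} obtains non-convex rate functions from reducibility of a Markov chain. The main new steps here are Lemma \ref{lem spread}, which produces connecting words for a diffusion with a prescribed end point, and Lemma \ref{lem alg}, which prevents cancellation when an invariant sub-bundle has no invariant complement.

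Sections \ref{sec ass} and \ref{sec res} contain the assumptions and results, and Section \ref{sec ex} contains examples. The proofs occupy Sections \ref{sec conn}--\ref{sec counter proof}.

\section{Assumptions}\label{sec ass}

\subsection{Hypoellipticity and positivity}

The first two assumptions are those of \cite{Bax}, imposed on \eqref{x} alone. Both hold if $L$ is elliptic.

\medskip\noindent{\bf Assumption (H).} In the Lie algebra generated by $X_0,\ldots,X_m$, the ideal generated by $X_1,\ldots,X_m$ spans $T_xM$ at every $x$.

\medskip\noindent{\bf Assumption (P).} $\PP^x(x_t\in U)>0$ for all $t>0$, $x\in M$ and non-empty open $U$.

\subsection{Growth}

The \emph{growth rate} of a family of functions $f_t\ge0$ on $M$ is the infimum of those $\mu$ for which $\sup_{t\ge0}e^{-\mu t}f_t$ is locally bounded. For compact $K\subset M$ let $\tau_K$ be the first integer $n\ge1$ with $x_n\in K$. Define $\Lambda(p)$ and $\Lambda_K(p)$ to be the growth rates of
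\[
\E^x\|\Phi_t\|^p\qquad\mbox{and}\qquad \E^x\bigl[\|\Phi_t\|^p;\ \tau_K\ge t\bigr],
\]
and put $\Lambda_\infty(p)=\inf_K\Lambda_K(p)$. We abbreviate $\max(\|g\|,\|g^{-1}\|)$ to $\|g^{\pm1}\|$.

\medskip\noindent{\bf Assumption (G$_p$).} $\Lambda_\infty(p)<\Lambda(p)<\infty$.

\medskip\noindent{\bf Assumption (R).} $\Lambda_\infty(0)=-\infty$.

\medskip\noindent{\bf Assumption (M).} For every $p>0$ the growth rate of $\E^x\|\Phi_t^{\pm1}\|^p$ is finite.

\medskip
Assumption {\bf (R)} is the hyper-exponential recurrence of Wu \cite{Wu}. Both {\bf (R)} and {\bf (M)} are automatic if $M$ is compact. The next result compares these assumptions with the growth condition {\bf (G)} of \cite{Bax}. That condition asks for a function $V\ge1$ on the sphere bundle (on $M$, in the scalar case) with $V\to\infty$ and $L_pV/V\to-\infty$, together with three further bounds. The operator $L_p$ is recalled in Section \ref{sec fix}.

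\begin{proposition}\label{prop growth} Assume {\bf (H,P)}.

(i) If $\Lambda_\infty(p_0)=-\infty$ for one value $p_0$, then {\bf (G$_p$)} holds throughout the interior of $\{p:\Lambda(p)<\infty\}$. In particular {\bf (R,M)} imply {\bf (G$_p$)} for all $p$.

(ii) If $p\ge0$ or $r=1$, then {\bf (G)} at $p$ implies $\Lambda_\infty(p)=-\infty$ and {\bf (G$_p$)}. If {\bf (G)} holds at every real $p$, then {\bf (R,M)} hold.

(iii) Suppose $\|\Phi_t^{\pm1}\|\le\exp\int_0^th(x_s)ds$ with $h\ge0$ continuous. If a $C^2$ function $V\ge1$ on $M$ satisfies $V\to\infty$ and $LV/V+ph\to-\infty$ at infinity for every $p\ge0$, then {\bf (R,M)} hold.
\end{proposition}

\subsection{Invariant sub-bundles}\label{sec inv}

No further assumption is made, but we need some notation. Replacing $\circ\,dW^j_t$ in (\ref{x},\ref{v}) by $u_j(t)dt$, with $u$ piecewise constant, gives a \emph{controlled path} from $x$ to some $y$. The resulting isomorphism $E_x\to E_y$ is called a \emph{transport}. A sub-bundle is \emph{invariant} if all transports preserve it. We call $E$ \emph{irreducible} if its only invariant sub-bundles are $0$ and $E$. Invariant sub-bundles and their quotients, with the induced metrics, carry equations of the form \eqref{v} and inherit {\bf (M)}.

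Fix $o\in M$. The transports from $o$ to $o$ span a unital subalgebra $\A$ of ${\rm End}(E_o)$. Under {\bf (H,P)} the invariant sub-bundles correspond to the $\A$-submodules of $E_o$; see Lemma \ref{lem trans}. By the Wedderburn-Malcev theorem,
\[
\A=\A_1\oplus\cdots\oplus\A_q\oplus\N .
\]
Here $\N$ is the radical, so that $\N^r=0$, and the $\A_i$ are simple subalgebras whose units $e_i$ satisfy $\sum e_i=1$ and $e_ie_j=0$ for $i\ne j$. The projections $\pi_i:\A\to\A_i$ are algebra homomorphisms.

Each $e_i$ acts as the identity on some composition factor of $E_o$. Let $F^i$ be the corresponding irreducible subquotient bundle, $\Phi^i$ its solution operator, and $\Lambda_i(p)$ the growth rate of $\E^x\|\Phi^i_t\|^p$. A \emph{chain} for an invariant sub-bundle $F$ is a sequence ${\bf i}=(i_1,\ldots,i_h)$, $1\le h\le r$, with
\[
e_{i_h}\A\,e_{i_{h-1}}\A\cdots\A\,e_{i_1}F_o\ne0 .
\]
Put $\Lambda_{\bf i}=\max_l\Lambda_{i_l}$ and
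\begin{equation}\label{J}
J_{\bf i}(a)=\sup_{p\ge0}\bigl(pa-\Lambda_{\bf i}(p)\bigr),\qquad J_F=\min_{{\bf i}\text{ a chain for }F}J_{\bf i},\qquad J_-(a)=\sup_{p\le0}\bigl(pa-\Lambda(p)\bigr).
\end{equation}

\section{Statement of results}\label{sec res}

\subsection{Results for fixed $p$}\label{sec fix}

We identify functions on the projective bundle $PE$ with even functions on $E\setminus0$ which are homogeneous of degree $p$. Thus $\one$ is identified with $\|v\|^p$. Let $T_t^pg(v)=\E[g(v_t)]$, and let $L_p$ be the generator of $\{v_t\}$ acting on such functions. For $r=1$ we have $PE=M$, and $T_t^p$ and $L_p$ are the operators of \cite{Bax}.

A \emph{weight} is a locally bounded Borel function $V:PE\to[1,\infty)$ such that
\begin{equation}\label{weight}
T_1^pV\le e^\alpha V+C\one_K
\end{equation}
for some $\alpha<\Lambda(p)$, $C<\infty$ and compact $K\subset M$. Let $B_V$ be the space of Borel functions with $\|g\|_V=\sup|g|/V<\infty$.

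\begin{theorem}\label{thm eigen} Assume {\bf (H,P,G$_p$)}, where either $p>0$, or $r=1$ and $p\in\R$.

(i) There is a continuous function $\phi\ge0$ on $PE$ with $T^p_t\phi=e^{\Lambda(p)t}\phi$ for all $t\ge0$, and $L_p\phi=\Lambda(p)\phi$ in the sense of distributions. Its zero set is an invariant sub-bundle $Z\ne E$. In particular $\phi>0$ if $E$ is irreducible.

(ii) For all $x\in M$ and $v\notin Z$,
\[
\lim_{t\to\infty}\frac1t\log\E^x\|\Phi_t\|^p=\lim_{t\to\infty}\frac1t\log\E\|v_t\|^p=\Lambda(p).
\]

(iii) $\Lambda(p)$ is the infimum of those $\mu$ for which some continuous $g>0$ satisfies $T_t^pg\le e^{\mu t}g$ for all $t$.

(iv) Weights exist. For every weight $V$ we have $\phi\in B_V$, and $e^{\Lambda(p)}$ is the largest modulus of an eigenvalue of $T^p_1$ on $B_V$.

(v) Let $r=1$. Then $\phi$ is smooth and positive, and $\Lambda(p)$ is the smallest eigenvalue of $L_p$ with a positive $C^2$ eigenfunction. For every weight $V$ there are a measure $\nu$ with $0<\int Vd\nu<\infty$ and constants $C$ and $\eta<1$ such that
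\begin{equation}\label{conv}
\Bigl\|e^{-\Lambda(p)t}T_t^pg-\phi\int g\,d\nu\Bigr\|_V\le C\eta^t\|g\|_V
\end{equation}
for $g\in B_V$ and integers $t\ge0$. If $\sup_{s\le1}\|T^p_s\|_V<\infty$, this holds for all real $t\ge0$.
\end{theorem}

\begin{remark}\label{rem nec}
The function $V$ in condition {\bf (G)} of \cite{Bax} is a weight with $\sup_{s\le1}\|T_s^p\|_V<\infty$, by \eqref{BaxV} below. So \eqref{conv} includes the estimate of \cite[Theorem 3.2]{Bax}.

Conversely, suppose that \eqref{conv} holds for all real $t\ge 0$, with some locally bounded $V\ge1$, some positive $\phi\in B_V$ and some $\nu$ with $0<\int Vd\nu<\infty$. Then there are an integer $n$ and a compact $K$ with $T^p_n(\one_{K^c}V)\le\frac12e^{\Lambda(p)n}V$. Iterating gives $\Lambda_K(p)\le\Lambda(p)-n^{-1}\log2$. Thus {\bf (G$_p$)} is necessary for that estimate.
\end{remark}

\subsection{Large deviations}\label{sec ld}

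\begin{theorem}\label{thm ldp} Assume {\bf (H,P,R,M)}. There is $\lambda\in\R$ such that, under every $\PP^x$, the variables $\lambda_t=t^{-1}\log\|\Phi_t\|$ satisfy the large deviation principle with speed $t$ and good rate function
\[
I(a)=\begin{cases}J_-(a),&a\le\lambda,\\ J_E(a),&a\ge\lambda.\end{cases}
\]
The function $I$ vanishes only at $\lambda$. Moreover $t^{-1}\log\E^x\|\Phi_t\|^p\to\Lambda(p)$ for all real $p$. If $E$ is irreducible then $I(a)=\sup_{p\in\R}(pa-\Lambda(p))$.
\end{theorem}

The number $\lambda$ is the top Lyapunov exponent. The hypotheses pass to the exterior powers and the dual of $E$. So the theorem also applies to the sum of the $k$ largest finite time Lyapunov exponents, and to the smallest one.

\begin{theorem}\label{thm vector} Assume {\bf (H,P,R,M)}. Let $v\ne0$ and let $F$ be the smallest invariant sub-bundle containing $v$. For $p>0$, $t^{-1}\log\E\|v_t\|^p$ converges to the growth rate of $\E^x\|\Phi_t|_F\|^p$. For all $a'<a$,
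\begin{equation}\label{tails}
\limsup_{t\to\infty}\frac1t\log\PP(\lambda_t(v)\ge a)\le-J_F(a)\le\liminf_{t\to\infty}\frac1t\log\PP(\lambda_t(v)>a').
\end{equation}
\end{theorem}

\subsection{The lower tail for a fixed vector}\label{sec counter}

The restrictions to positive moments and upper tails in Theorem \ref{thm vector} cannot be removed.

\begin{theorem}\label{thm counter} There is an elliptic equation \eqref{x} on a compact $4$-manifold, and a tangent vector $v\ne0$, with the following properties for the linearized equation. The variables $\lambda_t(v)$ satisfy no large deviation principle with speed $t$, and $t^{-1}\log\E\|v_t\|^p$ has no limit for any sufficiently negative $p$.
\end{theorem}

\section{Examples}\label{sec ex}

\subsection{Langevin equation}

Consider
\[
dx_t=y_tdt,\qquad dy_t=(ax_t-bx_t^3-\beta y_t)dt+\sigma dW_t,
\]
with $b,\beta,\sigma>0$ and $E=T\R^2$. Assumptions {\bf (H,P)} on $\R^2$ are known \cite{MSH}. As in \cite[Section 4.1]{Bax}, let $V$ be a multiple of $\exp\{\gamma(-ax^2/2+bx^4/4+y^2/2)+\e xy\}$. For small $\gamma$ and then small $\e$ we have $LV/V\le C-c(x^4+y^2)$. So Proposition \ref{prop growth}(iii) applies with $h=C(1+x^2)$.

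An invariant line field with angle $\theta(x,y)$ would satisfy $\partial_y\theta=0$ and
\[
y\,\partial_x\theta=-\sin^2\theta+(a-3bx^2)\cos^2\theta-\beta\sin\theta\cos\theta .
\]
Then $\theta$ would be constant and the right side would vanish for all $x$, which is impossible. So $E$ is irreducible. Hence there is a positive eigenfunction for every $p>0$, and $\lambda_t$ satisfies the large deviation principle with rate function the Legendre transform of $\Lambda$.

\subsection{Quadratic dissipative systems}

Let $dx_t=(f-Ax_t+B(x_t,x_t))dt+\sum\sigma_jdW_t^j$ on $\R^d$, where $A$ is positive definite and $B$ is bilinear with $\langle B(x,x),x\rangle=0$. Proposition \ref{prop growth}(iii) applies with $V=e^{\gamma|x|^2}$, $\gamma$ small, and $h=C(1+|x|)$. So our theorems hold whenever {\bf (H,P)} do, and in particular for every such system with non-degenerate noise. This covers the Lorenz 96 model and Galerkin truncations of the Navier-Stokes equations.

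\subsection{A non-convex rate function}

Let $\Phi_t={\rm diag}(e^{W^1_t},e^{2W_t^2-t})$ over Brownian motion on a circle. Then $\Lambda_1(p)=p^2/2$ and $\Lambda_2(p)=2p^2-p$, and no chain contains both indices. So $\lambda=0$ and
\[
I(a)=\min\{a^2/2,\ (a+1)^2/8\},\qquad a\ge0 ,
\]
which is not convex. Adding a non-zero off-diagonal entry to $B_0$ creates a chain containing both indices, and replaces this function by its convex hull. In both cases $\Lambda=\max(\Lambda_1,\Lambda_2)$ on $[0,\infty)$, so $\Lambda$ has a corner and does not determine $I$.

\subsection{Limits of the growth assumptions}

Let $dx_t=-x_tdt+dW_t$, which satisfies {\bf (H,P,R)}.

First take $A_t=\int_0^tx_s^2ds$, as in \cite[Example 3.2]{Bax}. Then $\Lambda(p)<\infty$ exactly for $p\le1/2$. Transforming by the eigenfunction $e^{x^2/2}$ gives $\E^0e^{A_t/2}=e^{t/2}(1+t)^{-1/2}$, so \eqref{conv} fails at $p=1/2$. Thus the end points must be excluded in Proposition \ref{prop growth}(i).

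Next take $x_0=0$ and $A_t=f(x_t)-f(x_0)$, where $f(x)=\sum_{k\ge4}k!\,\chi(x-\sqrt{k!})$. Here $\chi:\R\to[0,1]$ is smooth, equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Along $t=k!$ we have $\PP(A_t\ge t)\ge e^{-2t}$ for large $k$. Along $t=k!\sqrt{k+1}$ we have $\PP(A_t>t/2)\le\PP(x_t\ge\sqrt{(k+1)!}-1)$, which decays faster than any exponential in $t$. So there is no large deviation principle, and {\bf (M)} cannot be omitted from Theorem \ref{thm ldp}.

\section{Connecting paths}\label{sec conn}

From now on {\bf (H,P)} are assumed. We write $|B|$ for Riemannian volume, and $c,C$ for positive constants which may change from line to line. By the support theorem \cite{SV}, the support of $(x_t,\Phi_t)$ is the closure of the set of end points and transports of controlled paths of duration $t$.

\begin{lemma}\label{lem trans} Any two points are joined by a controlled path of positive duration. Near any point there is a smooth family $y\mapsto\gamma_y$ of transports from $o$ to $y$. For any transports $\gamma_x,\gamma_y$ from $o$, the maps $\gamma_y^{-1}g\gamma_x$, with $g$ a transport from $x$ to $y$ of positive duration, lie in $\A$ and span it.
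\end{lemma}

\begin{proof}
By {\bf (H)} and Krener's theorem \cite{Kre}, from each point there is a path made of $d$ pieces with constant control, whose end point is a local diffeomorphism as a function of the $d$ durations. The same holds with time reversed. So the set of points from which $y$ can be reached has non-empty interior. By {\bf (P)} and the support theorem it contains a point reachable from $x$. This proves the first statement. For the second, follow a Krener path from $o$, continue with a fixed control to the given point, and vary the first $d$ durations.

Recall that $\A$ contains the inverse of each of its invertible elements. If $h$ is a transport from $y$ to $o$, then $\gamma_y^{-1}g\gamma_x=(h\gamma_y)^{-1}(hg\gamma_x)\in\A$. If $h'$ is a transport from $x$ to $o$ of positive duration, the choices $g=\gamma_yg_0h'$, with $g_0$ a transport from $o$ to $o$, give a spanning set.
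\end{proof}

Thus a submodule $F_o$ extends to the smooth invariant sub-bundle $F_y=\gamma_yF_o$. Fix a Borel family $\gamma_y$, $y\in M$, with $\|\gamma_y^{\pm1}\|$ locally bounded, and put
\[
\Psi_{s,t}=\gamma_{x_t}^{-1}\Phi_{s,t}\gamma_{x_s},\qquad\Psi_t=\Psi_{0,t}.
\]
By the lemma and the support theorem, $\Psi_{s,t}\in\A$ almost surely. When $x_s$ and $x_t$ lie in a fixed compact set,
\begin{equation}\label{compare}
\|\Psi_{s,t}\|\asymp\|\Phi_{s,t}\|,\qquad\|\pi_i\Psi_{s,t}\|\asymp\|\Phi^i_{s,t}\| .
\end{equation}
The second relation holds because $\A$ acts on $F^i_o$ through a faithful representation of $\A_i$.

By {\bf (H)} the diffusion has a smooth transition density $\rho_t(x,y)$ \cite[Theorem 3]{IK}, and $\partial_t-L^*$ is hypoelliptic. Let $D_0$ be an open set containing a compact set $K$. The closed graph theorem shows that every integrable solution of $\partial_tu=L^*u$ on $(0,2)\times D_0$ satisfies
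\begin{equation}\label{local}
\sup_K|u(1,\cdot)|\le C\int_0^2\!\!\int_{D_0}|u| .
\end{equation}
In particular
\begin{equation}\label{dens}
\sup\{\rho_t(x,y):t\ge1,\ x\in M,\ y\in K\}<\infty .
\end{equation}

\begin{lemma}\label{lem bridge} The density $\rho_t$ is strictly positive. For each compact $K$ there is $\delta>0$ such that, for $x\in K$ and Borel $B\subset K$,
\[
\PP^x\bigl(x_1\in B,\ \|\Phi_1^{\pm1}\|\le1/\delta\bigr)\ge\delta|B| .
\]
\end{lemma}

\begin{proof}
We have $L^*=\frac12\sum X_j^2-X_0+\sum f_jX_j+f_0$ for some smooth functions $f_j$. The diffusion $\hat y_s$ generated by $L^*-f_0$ satisfies {\bf (H)}; see \cite[Lemma 6.8]{Bax}. Start it at $y$, and let $\hat\zeta$ be its exit time from a relatively compact neighbourhood of $y$. For $s<t$, It\^o's formula gives
\[
\rho_t(x,y)\ge c\,\E\bigl[\rho_{t-s}(x,\hat y_s);\ s<\hat\zeta\bigr].
\]
For small $s$ the killed process has a continuous density which is not identically zero. By {\bf (P)}, $\rho_{t-s}(x,\cdot)$ is positive on a dense open set. So $\rho_t(x,y)>0$, and $\rho_1\ge4\delta_0$ on $K\times K$ for some $\delta_0>0$.

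Fix a relatively compact open $D_0\supset K$. Let $\zeta$ be the exit time of $x_t$ from a larger relatively compact open set $D$. The measures $\PP^x(x_t\in dy,\zeta\le t)$ solve the forward equation in $D$. So \eqref{local} gives $\PP^x(x_1\in B,\zeta\le1)\le C|B|\PP^x(\zeta\le2)$, with $C$ independent of $D$. By non-explosion and Dini's theorem we can fix $D$ so that this is at most $\delta_0|B|$ for all $x\in K$.

Cut off the coefficients outside $\overline D$. The modified equation generates a stochastic flow of diffeomorphisms $\varphi_t$, with solution operators $\Phi_t(z)$ continuous in the initial point $z$. The Jacobian ${\cal J}(y)$ of $\varphi_{1/2}^{-1}$ has bounded second moment \cite{Kun}. The event ${\cal E}_n=\{\sup_{z\in\overline D}\|\Phi_{1/2}(z)^{\pm1}\|>n\}$ has probability tending to $0$. Use the Markov property at time $1/2$ and the boundedness of $\rho_{1/2}$ on $\overline D\times\overline D$. This gives
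\begin{align*}
\PP^x\bigl(x_1\in B,\ \zeta>1,\ \|\Phi_{0,1/2}^{\pm1}\|>n\bigr)&\le C\,\PP({\cal E}_n)|B|,\\
\PP^x\bigl(x_1\in B,\ \zeta>1,\ \|\Phi_{1/2,1}^{\pm1}\|>n\bigr)&\le C\int_D\PP(\varphi_{1/2}(z)\in B,\ {\cal E}_n)dz\\
&\le C\int_B\E[\one_{{\cal E}_n}{\cal J}(y)]dy\le C\,\PP({\cal E}_n)^{1/2}|B| .
\end{align*}
For large $n$ both are at most $\delta_0|B|$. Take $\delta=\min(\delta_0,n^{-2})$.
\end{proof}

The next lemma says that, even when the end point is prescribed, $\Psi$ does not concentrate near any hyperplane of $\A$.

\begin{lemma}\label{lem spread} For each compact $K$ there are $\delta>0$ and a finite set $\T\subset[1,\infty)$ such that, for $x\in K$, Borel $B\subset K$ and $\ell\in\A^*$,
\[
\sum_{t\in\T}\PP^x\bigl(x_t\in B,\ \|\Psi_t^{\pm1}\|\le1/\delta,\ |\ell(\Psi_t)|\ge\delta\|\ell\|\bigr)\ge\delta|B| .
\]
\end{lemma}

\begin{proof}
By compactness it is enough to treat $x$ near a given $x^*$. Let $\gamma'$ be a smooth family of transports near the closure of a small neighbourhood $U_0$ of $x^*$. Write $\Psi'$ for $\Psi$ computed with $\gamma'$.

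By Lemma \ref{lem trans}, $\A$ has a basis $g_1,\ldots,g_n$ given, in the frame $\gamma'$, by controlled loops at $x^*$ of durations $t_j>0$. Choose $\eta>0$ so that the elements of the balls $O_j=\{g\in\A:\|g-g_j\|\le\eta\}$ have bounded inverses, and so that
\begin{equation}\label{basis}
\mbox{for each $\ell'\in\A^*$ there is $j$ with $|\ell'|\ge\eta\|\ell'\|$ on $O_j$.}
\end{equation}
Choose $\eta'$ so that $\|f-1\|\le\eta'$ and $\|g-g_j\|<\eta/2$ imply $fg\in O_j$ for $f,g\in\A$. Put $\e=1/(8n)$. Choose a small $s>0$, put $\omega=\PP^{x^*}(x_s\in\cdot)$, and then choose a neighbourhood $U_1\subset U_0$ of $x^*$, so that for $z\in U_1$
\[
\PP^z(x_s\in U_0,\ \|\Psi_s'-1\|\le\eta')\ge1-\e,\qquad\sup_{B'}|\PP^z(x_s\in B')-\omega(B')|\le\e .
\]
The second inequality is possible by continuity of $\rho_s$ and Scheff\'e's lemma.

By the support theorem and continuity in the initial point, there is $c_0>0$ with $\PP^x(x_{t_j}\in U_1,\ \|\Psi'_{t_j}-g_j\|<\eta/2)\ge c_0$ for all $j$ and all $x$ near $x^*$. Hence the measures
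\[
\omega_j(B')=\PP^x\bigl(x_{t_j+s}\in B'\cap U_0,\ \Psi'_{t_j+s}\in O_j\bigr)
\]
satisfy $\omega_j(B')\ge c_0(\omega(B')-2\e)$. It follows that $d\omega_j/d\omega\ge c_0/2$ outside a set of $\omega$-measure at most $4\e$. So there is $U'\subset U_0$, with $\omega(U')\ge1/2$, on which $\omega_j\ge\frac12c_0\omega$ for all $j$ simultaneously.

Now run the process for one more unit of time from $z\in U'$. By Lemma \ref{lem bridge}, with probability at least $c|B|$ it ends in $B$ with $\|\Phi_1^{\pm1}\|\le C$. The total $\Psi$ has the form $fgh$. Here $g$ is $\Psi'$ for the first stage, $f\in\A$ depends only on the last unit of time, $h=(\gamma'_x)^{-1}\gamma_x\in\A$, and $\|f^{\pm1}\|,\|h^{\pm1}\|\le C$. The functional $\ell'(g)=\ell(fgh)$ has norm at least $c\|\ell\|$. Choose $j=j(f)$ by \eqref{basis}. Summing over $j$, and using the common lower bound for the $\omega_j$, proves the lemma with $\T=\{t_j+s+1\}$.
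\end{proof}

Disintegrate
\[
\sum_{t\in\T}\PP^x\bigl(x_t\in dy,\ \Psi_t\in df,\ \|\Psi_t^{\pm1}\|\le1/\delta\bigr)=\beta_{x,y}(df)\,dy .
\]
Apply Lemma \ref{lem spread} to a countable dense set of functionals and pass to limits. For $x\in K$ and almost every $y\in K$ we obtain
\begin{equation}\label{beta}
\beta_{x,y}\{f:|\ell(f)|\ge\delta\|\ell\|\}\ge\delta\qquad\mbox{for all }\ell\in\A^* .
\end{equation}

\begin{lemma}\label{lem glue} Let $K,\delta,\T$ be as above, $x\in K$ and $w\in E_o$. For $1\le j\le k$ let $n_j$ be a positive integer, let ${\cal B}_j\subset\A$ be Borel, and put $Q_j=\int_K\PP^y(\Psi_{n_j}\in{\cal B}_j,\ x_{n_j}\in K)dy$. There is a time $u$ with $0\le u-\sum n_j\le k\max\T$ such that the following event has $\PP^x$-probability at least $(\delta/\#\T)^k\prod Q_j$:
\begin{gather*}
x_u\in K,\qquad\Psi_u=g_kf_k\cdots g_1f_1\ \mbox{ with }\ g_j\in{\cal B}_j,\ \|f_j^{\pm1}\|\le1/\delta,\\
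\|\Psi_uw\|\ge\delta^k\sup\{\|g_ka_k\cdots g_1a_1w\|:a_j\in\A,\ \|a_j\|\le1\} .
\end{gather*}
\end{lemma}

\begin{proof}
Divide time alternately into connecting intervals of lengths $u_j\in\T$ and blocks of lengths $n_j$. Let $f_j$ and $g_j$ be the corresponding values of $\Psi$. Require each block to start at some $y_j\in K$ and end at some $z_j\in K$. After summing over $(u_j)\in\T^k$, the Markov property gives these variables the joint measure
\[
\prod_{j=1}^k\beta_{z_{j-1},y_j}(df_j)\,dy_j\,\PP^{y_j}(x_{n_j}\in dz_j,\ \Psi_{n_j}\in dg_j),\qquad z_0=x .
\]
Fix all the $y_j,z_j,g_j$. Choose $(a_j)$ attaining the supremum, and a unit functional norming the resulting vector. This functional, applied to the product, is linear in each $a_j$. Replace $a_1,a_2,\ldots$ by $f_1,f_2,\ldots$ in turn. By \eqref{beta}, at each step a set of $f_j$ of measure at least $\delta$ loses at most a factor $\delta$. Integrating over the other variables gives total mass at least $\delta^k\prod Q_j$. One of the $(\#\T)^k$ choices of $(u_j)$ carries its share of this mass.
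\end{proof}

\section{Proofs for Sections \ref{sec ass} and \ref{sec fix}}

\subsection{Proof of Proposition \ref{prop growth}}

Lemma \ref{lem bridge} shows that $\Lambda(p)>-\infty$. If $p=(1-\theta)p_0+\theta p_1$ with $0<\theta<1$, H\"older's inequality gives $\Lambda_K(p)\le(1-\theta)\Lambda_K(p_0)+\theta\Lambda(p_1)$. This proves (i).

Lemmas 6.2 and 6.4 of \cite{Bax}, which use neither hypoellipticity nor positivity, show that under {\bf (G)}
\begin{equation}\label{BaxV}
T_t^pV\le e^{\Gamma t}V,\qquad T_1^pV/V\to0\ \mbox{ at infinity}.
\end{equation}
If $T_1^pV\le\e V$ outside $K$, then $\E[\|v_t\|^p;\tau_K\ge t]\le C\e^tV(v)$. Summing over a basis gives the first part of (ii). It also gives {\bf (R)}, and the bound for $\|\Phi_t\|$ in {\bf (M)}.

Let $s_1\ge s_r$ be the extreme singular values of $\Phi_t$. The unit vectors with $\|\Phi_tv\|\le2s_r$ have measure at least $c(s_r/s_1)^{r-1}$. So, for $p>0$,
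\[
\|\Phi_t^{-1}\|^p\le C\|\Phi_t\|^{r-1}\int\|\Phi_tv\|^{-p-r+1}dv ,
\]
where the integral is over the unit sphere. The Cauchy-Schwarz inequality and \eqref{BaxV} now give the rest of {\bf (M)}.

In (iii), $V(x_t)\exp(p\int_0^th(x_s)ds-\Gamma t)$ is a supermartingale for large $\Gamma$, which gives {\bf (M)}. At $p=0$ the two cited lemmas need only $V\to\infty$ and $LV/V\to-\infty$, so {\bf (R)} follows as before. \qed

\subsection{Proof of Theorem \ref{thm eigen}}

If $r=1$ we may replace $A_t$ by $pA_t$, so we assume $p>0$. Write $T_t=T_t^p$ and $\Lambda=\Lambda(p)$. Fix a compact $K$ with non-empty interior and $\alpha$ with $\Lambda_K(p)<\alpha<\Lambda$, and put $\tau=\tau_K$. Initial vectors have norm one, and constants are locally uniform in the initial point. Thus
\begin{equation}\label{exc}
\E[\|v_t\|^p;\tau\ge t]\le Ce^{\alpha t}.
\end{equation}
Put $G_n(v)=\E[\|v_n\|^p;x_n\in K]$. Splitting at the last integer visit to $K$ gives
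\[
\E\|v_t\|^p\le Ce^{\alpha t}+C\sum_{1\le n<t}G_n(v)e^{\alpha(t-n)} .
\]
Since $\alpha<\Lambda$, it follows that
\begin{equation}\label{pinned}
\mbox{if $G_n\le Ce^{\mu n}$ for all $n$, locally uniformly, then $\mu\ge\Lambda$.}
\end{equation}

\medskip\noindent{\bf Step 1: the resolvent diverges.} For $\mu>\alpha$ put
\[
H_\mu g(v)=\E[e^{-\mu\tau}g(v_\tau);\tau<\infty],\qquad w_\mu(v)=\E\int_0^\tau e^{-\mu t}\|v_t\|^pdt .
\]
By \eqref{exc}, $H_\mu$ maps bounded functions on $PE|_K$ to locally bounded functions on $PE$, and is norm continuous in $\mu$. Also $c\le w_\mu\le C$ for $\mu$ near $\Lambda$.

For $\mu>\Lambda$ the function $u_\mu=\int_0^\infty e^{-\mu t}T_t\one\,dt$ is locally bounded, and
\begin{equation}\label{res}
u_\mu=w_\mu+H_\mu u_\mu .
\end{equation}
We claim that $N_\mu=\sup_{PE|_K}u_\mu$ tends to infinity as $\mu\downarrow\Lambda$. If not, \eqref{res} holds at $\mu=\Lambda$, with $u=u_\Lambda$ bounded above and away from zero over $K$. Then $H_\Lambda u\le(1-2c)u$ over $K$, and so $H_\mu u\le(1-c)u$ over $K$ for some $\mu\in(\alpha,\Lambda)$. Hence $\sum_{n\ge1}e^{-\mu n}G_n=\sum_{k\ge1}H_\mu^k\one$ is locally bounded, contradicting \eqref{pinned}.

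\medskip\noindent{\bf Step 2: equicontinuity.} By \eqref{res}, the functions $\phi_\mu=u_\mu/N_\mu$ are locally bounded, uniformly for $\mu$ near $\Lambda$. Put $\bar p=\max(1,p)$. On each fibre of $E$ the function $\phi_\mu^{1/\bar p}$ is subadditive, so
\[
|\phi_\mu^{1/\bar p}(v)-\phi_\mu^{1/\bar p}(v')|\le C\|v-v'\|^{p/\bar p}.
\]
Trivialize $E$ over the closure of a small neighbourhood $U$ of a point $x^*$. Given $\e>0$, let $\varsigma$ be the minimum of $s$ and the first time that $x_t\notin U$ or $\|\Phi_t-1\|=\e$. For small $s$ we have $\PP^x(\varsigma<s)\le\e$ for all $x$ near $x^*$. The strong Markov property gives
\[
\phi_\mu(x,v)=\E\Bigl[e^{-\mu\varsigma}\phi_\mu(v_\varsigma)+N_\mu^{-1}\int_0^\varsigma e^{-\mu t}\|v_t\|^pdt\Bigr]=\int_U\rho_s(x,y)\phi_\mu(y,v)dy+o(1).
\]
The error tends to $0$ as $\e\to0$ with $s\le\e$ chosen as above, uniformly in $\mu$, in $v$ and in $x$ near $x^*$. For fixed $s$ the integrals are equicontinuous in $x$. So the family $\phi_\mu$ is locally equicontinuous. The same argument shows that each $u_\mu$ is continuous.

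\medskip\noindent{\bf Step 3: proof of (i).} Let $\phi$ be a locally uniform limit of $\phi_\mu$ along a sequence $\mu\downarrow\Lambda$. Its maximum over $K$ is $1$. By \eqref{res} and Step 1,
\begin{equation}\label{harm}
\phi=H_\Lambda\phi\quad\mbox{on }PE .
\end{equation}
The Markov property at time $1$ turns this into $T_1\phi=e^\Lambda\phi$. Since $T_tu_\mu\le e^{\mu t}u_\mu$, Fatou's lemma gives $T_t\phi\le e^{\Lambda t}\phi$. So $e^{-\Lambda t}T_t\phi$ is non-increasing in $t$ and constant on the integers. Hence it is constant.

Let $\psi$ be a test function. Cut off $\phi$ and the coefficients outside a neighbourhood of its support, and call the results $\bar\phi$ and $\bar T_t$. Exit from that neighbourhood by time $t$ has probability $o(t)$. So optional stopping gives $\bar T_t\bar\phi=e^{\Lambda t}\phi+o(t)$ on the support of $\psi$. Let $t\to0$ in
\[
\frac1t\int\psi\,(\bar T_t\bar\phi-\bar\phi)=\frac1t\int_0^t\!\!\int(L_p^*\psi)\,\bar T_s\bar\phi\,ds .
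\]
This gives $L_p\phi=\Lambda\phi$ as distributions.

By subadditivity the zeros of $\phi$ in each fibre form a subspace. If $\phi(v)=0$ then $\phi(v_t)=0$ almost surely, so $\phi$ vanishes on all transports of $v$. By Lemma \ref{lem trans} the zero set is an invariant sub-bundle, and it is proper because $\phi\not\equiv0$.

\medskip\noindent{\bf Step 4: proof of (ii).} The upper bounds hold by the definition of $\Lambda$. Let $\phi(v)>0$. By \eqref{exc} and \eqref{harm},
\[
\E[\phi(v_j);\tau>j]=e^{\Lambda j}\E[e^{-\Lambda\tau}\phi(v_\tau);j<\tau<\infty]\le Ce^{\alpha j}.
\]
Splitting $T_n\phi$ at the last visit to $K$ therefore gives
\[
e^{\Lambda n}\phi(v)\le Ce^{\alpha n}+C\sum_{k=1}^nG_k(v)e^{\alpha(n-k)} .
\]
Fix $\eta>0$. Since $G_k\le C_\e e^{(\Lambda+\e)k}$ for every $\e>0$, the terms with $k\le(1-\eta)n$ sum to $o(e^{\Lambda n})$. So, for large $n$, some $k\in[(1-\eta)n,n]$ has $G_k(v)\ge e^{(\Lambda-C\eta)n}$. For $n\le t<n+1$, Lemma \ref{lem bridge} gives $\E\|v_t\|^p\ge c^{\,n-k+1}G_k(v)$. Letting $\eta\to0$ proves the limit for $v$. The limit for $\|\Phi_t\|$ follows, because $Z_x\ne E_x$.

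\medskip\noindent{\bf Step 5: proof of (iii) and (iv).} For $\mu>\Lambda$ we can take $g=u_\mu$ in (iii). Conversely, any $g$ as in (iii) gives $G_n\le CT_ng\le Ce^{\mu n}g$, so $\mu\ge\Lambda$ by \eqref{pinned}.

For $\alpha<\alpha'<\Lambda$ put $W(v)=\sum_{n\ge0}e^{-\alpha'n}\E[\|v_n\|^p;\tau\ge n]$. Let $V=1$ over $K$ and $V=W$ elsewhere. Then $T_1V=e^{\alpha'}(W-1)$, so $V$ is a weight.

Now let $V$ be any weight. By the strong Markov property, \eqref{harm} remains true when $K$ is enlarged. So we may suppose that \eqref{weight} holds with this $K$ and $\alpha$. Then $e^{-\Lambda n}V(v_n)$ is a supermartingale from time $1$ to time $\tau$, and
\[
\phi\le CH_\Lambda V\le CT_1V\le CV.
\]
Iterating \eqref{weight} shows that $T_nV(v)$ grows at exponential rate at most $\Lambda$, for each $v$. So no eigenvalue of $T_1$ on $B_V$ has modulus greater than $e^\Lambda$.

\medskip\noindent{\bf Step 6: proof of (v).} A line bundle is irreducible, so $\phi>0$. H\"ormander's theorem shows that $\phi$ is smooth. A positive $C^2$ solution of $L_pg=\mu g$ satisfies $T_tg\le e^{\mu t}g$ by It\^o's formula, so $\mu\ge\Lambda$ by (iii).

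Consider the Markov kernel $\widehat Tg=e^{-\Lambda}\phi^{-1}T_1(\phi g)$, as in \cite{Bax}. By Lemma \ref{lem bridge} it is irreducible and aperiodic, and compact sets are small. The function $\widehat V=V/\phi$ is bounded away from zero, and $\widehat T\widehat V\le e^{\alpha-\Lambda}\widehat V+C\one_K$. By \cite[Theorem 16.0.1]{MT} the chain is $\widehat V$-uniformly ergodic, with an invariant probability $\hat\nu$ integrating $\widehat V$. This is \eqref{conv} for integer $t$, with $d\nu=\phi^{-1}d\hat\nu$. For real $t$, apply $e^{-\Lambda s}T_s$ with $0\le s<1$. \qed

\section{Proofs for Section \ref{sec ld}}

Throughout this section we assume {\bf (H,P,R,M)}.

\subsection{Excursions}

Given a compact $K$ containing $x_0$, let $0=n_0<n_1<\cdots<n_k$ be the integer times before $t$ at which $x_n\in K$, and let $n_{k+1}=t$. Define the event
\[
\Omega(t,\e,K)=\bigl\{n_{j+1}-n_j\le\e t\ \mbox{ and }\ \|\Phi^{\pm1}_{n_j,n_{j+1}}\|\le e^{\e t}\ \mbox{ for }0\le j\le k\bigr\}.
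\]

\begin{lemma}\label{lem gaps} Given $\e>0$ and $b>0$, every sufficiently large compact $K$ satisfies $\sup_{x\in K}\PP^x(\Omega(t,\e,K)^c)\le e^{-bt}$ for large $t$. For a fixed $K$ with $\Lambda_K(0)<0$, the same bound holds for every $\e>0$ with some $b>0$.
\end{lemma}

\begin{proof}
Let $p=(b+2)/\e$, and let $\mu>0$ exceed the growth rate in {\bf (M)}. Put $\eta=\min(\e,1/\mu)$. For any compact $K$, $y\in K$ and $s\le\eta t$, Chebyshev's inequality gives
\[
\PP^y(\|\Phi_s^{\pm1}\|>e^{\e t})\le C_Ke^{-(b+1)t}.
\]
By {\bf (R)}, all large $K$ have $\Lambda_K(0)<-(b+1)/\eta$, and then $\PP^y(\tau_K\ge\eta t)\le C_Ke^{-(b+1)t}$. Apply the Markov property and sum over the $O(t^2)$ possible pairs $(n_j,n_{j+1})$. For a fixed $K$ with $\Lambda_K(0)<0$, the probability $\PP^y(\tau_K\ge\eta t)$ still decays exponentially, which gives the second statement.
\end{proof}

\subsection{Upper bounds}

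Fix $v\in E_x\setminus0$, let $F$ be the invariant sub-bundle it generates, and put $w=\gamma_x^{-1}v$. Then $F_o=\A w$.

\begin{proposition}\label{prop upper} For every $a$,
\[
\limsup_{t\to\infty}\frac1t\log\PP(\lambda_t(v)\ge a)\le-J_F(a),\qquad\limsup_{t\to\infty}\frac1t\log\PP^x(\lambda_t\le a)\le-J_-(a).
\]
\end{proposition}

\begin{proof}
The second bound is Chebyshev's inequality. For the first, take $\e$, $b$ and $K\ni x$ as in Lemma \ref{lem gaps}, and work on $\Omega(t,\e,K)$. Write each $\Psi_{n_{j-1},n_j}$, $1\le j\le k$, as the sum of its component in $\bigoplus\A_i$ and its component in $\N$. The latter has norm at most $Ce^{\e t}$.

Expand the product $\Psi_{n_k}$. Terms with $r$ or more factors from $\N$ vanish. A run of consecutive factors from $\bigoplus\A_i$, covering a time interval $[u,u']$, has product $\sum_i\pi_i\Psi_{u,u'}$; this includes empty runs, with $u=u'$. So $\Psi_{n_k}w$ is a sum of at most $Ct^r$ terms
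\[
(\pi_{i_h}\Psi_{u_h,u_h'})\,f_{h-1}\cdots f_1\,(\pi_{i_1}\Psi_{u_1,u_1'})\,w,\qquad h\le r,\quad f_l\in\N,\quad\|f_l\|\le Ce^{\e t}.
\]
Such a term vanishes unless $(i_1,\ldots,i_h)$ is a chain for $F$. By \eqref{compare},
\[
\|v_t\|\le Ct^re^{r\e t}\max\prod_{l=1}^h\one_K(x_{u_l})\|\Phi^{i_l}_{u_l,u_l'}\| .
\]
The maximum is over chains for $F$, and over ordered non-overlapping integer intervals in $[0,t]$ of total length at least $(1-r\e)t$. There are polynomially many choices.

Fix one of them, with chain ${\bf i}$, and let $p\ge0$. By the Markov property, the $p$th moment of the product is at most
\[
C\exp\bigl\{\bigl(\Lambda_{\bf i}(p)+\e+r\e|\Lambda_{\bf i}(p)|\bigr)t\bigr\}.
\]
Apply Chebyshev's inequality, with a separate $p$ for each chain. Then let $\e\to0$ and $b\to\infty$, and optimize over these values of $p$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem alg} Let $(i_1,\ldots,i_h)$ be a chain for $F$. There is $c>0$ such that, for all $k\ge1$, all $g_1,\ldots,g_k\in\A$ and all $1\le l(1)\le\cdots\le l(k)\le h$,
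\[
\sup\{\|g_ka_k\cdots g_1a_1w\|:a_j\in\A,\ \|a_j\|\le1\}\ge c^k\prod_{j=1}^k\|\pi_{i_{l(j)}}g_j\| .
\]
\end{lemma}

\begin{proof}
Since $\A_i$ is simple, $s\A_is'\ne0$ for all non-zero $s,s'\in\A_i$. By compactness,
\[
\sup_{\|a\|\le1}\|\pi_i(gag')\|\ge c\,\|\pi_ig\|\,\|\pi_ig'\| .
\]
This lets us merge consecutive factors with the same value of $l(j)$. A subsequence of a chain is a chain, so we may assume that $k=h$ and $l(j)=j$.

Write $\N^0=\A$. Among all integers $m_1,\ldots,m_h\ge0$ with
\begin{equation}\label{maximal}
e_{i_h}\N^{m_h}e_{i_{h-1}}\N^{m_{h-1}}\cdots e_{i_1}\N^{m_1}w\ne0,
\end{equation}
choose a set with maximal sum. This is possible because $m_j=0$ is allowed and $\N^r=0$. Define
\[
\Delta(g_1,\ldots,g_h)=\sup\bigl\{\|(e_{i_h}g_he_{i_h})a_h\cdots(e_{i_1}g_1e_{i_1})a_1w\|:a_j\in\N^{m_j},\ \|a_j\|\le1\bigr\}.
\]
This is at most a constant times the supremum in the lemma.

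If $f\in\N$ and $a_j\in\N^{m_j}$, then $e_{i_j}fe_{i_j}a_j\in e_{i_j}\N^{m_j+1}$. By maximality, the components of the $g_j$ in $\N$ therefore contribute nothing, however large they are. So $\Delta$ depends only on $s_j=\pi_{i_j}g_j$. It is continuous and homogeneous in each $s_j$.

Suppose that $\Delta=0$ with all $s_j\ne0$. The $\N^m$ are two-sided ideals, so the products still vanish when each $s_j$ is replaced by any element of the ideal it generates in $\A_{i_j}$. That ideal contains $e_{i_j}$, which contradicts \eqref{maximal}. Compactness now gives $\Delta\ge c\prod\|s_j\|$.
\end{proof}

To treat both tails together, put
\[
Y^i_{s,t}=\log\|\Phi^i_{s,t}\|\quad(1\le i\le q),\qquad Y^0_{s,t}=-\log\|\Phi_{s,t}\|,\qquad\Lambda_0(p)=\Lambda(-p).
\]
Let ${\cal C}_i$ be the set of $(a,b)\in\R^2$ with the following property. For every $\e>0$ there is a compact $K$ such that, for infinitely many integers $n$,
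\begin{equation}\label{attain}
\int_K\PP^y\bigl(Y^i_{0,n}\ge(a-\e)n,\ x_n\in K\bigr)dy\ge e^{(b-\e)n}.
\end{equation}
The set ${\cal C}_i$ lies in $\{b\le0\}$, and is preserved by decreasing either coordinate.

\begin{lemma}\label{lem attain} For $0\le i\le q$ and $p\ge0$ we have $\sup\{pa+b:(a,b)\in{\cal C}_i\}\ge\Lambda_i(p)$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. There is a sequence $t\to\infty$, with starting points in a fixed compact set, along which $\E\exp(pY^i_{0,t})\ge e^{(\Lambda_i(p)-\eta)t}$. By {\bf (M)}, the event $|Y^i_{0,t}|>a_0t$ contributes a negligible part if $a_0$ is large. Divide $[-a_0,a_0]$ into intervals of length $\eta$. We find $a$ such that, along a subsequence,
\[
\PP(Y^i_{0,t}\ge at)\ge e^{bt},\qquad b=\Lambda_i(p)-p(a+\eta)-2\eta .
\]
It remains to show that $(a,b)\in{\cal C}_i$.

Given $\e>0$, use Lemma \ref{lem gaps} to choose $K$ so that $\Omega(t,\e,K)^c$ has probability $o(e^{bt})$. On $\Omega(t,\e,K)$ we have $n_1\ge1$, $n_k-n_1\ge(1-2\e)t$ and $Y^i_{n_1,n_k}\ge Y^i_{0,t}-2\e t$. Fix the most likely of the at most $t^2$ values of $(n_1,n_k)$, and put $n=n_k-n_1$. The Markov property and \eqref{dens} give
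\[
\int_K\PP^y\bigl(Y^i_{0,n}\ge(a-2\e)t,\ x_n\in K\bigr)dy\ge c\,t^{-2}e^{bt}.
\]
This is \eqref{attain} with $\e$ replaced by a fixed multiple of $\e$.
\end{proof}

\begin{proposition}\label{prop lower} For $a'<a<a''$,
\[
\liminf_{t\to\infty}\frac1t\log\PP(\lambda_t(v)>a')\ge-J_F(a),\qquad\liminf_{t\to\infty}\frac1t\log\PP^x(\lambda_t<a'')\ge-J_-(a).
\]
\end{proposition}

\begin{proof}
Fix a chain ${\bf i}$ for $F$. We first show that
\begin{equation}\label{hull}
\liminf_{t\to\infty}\frac1t\log\PP(\lambda_t(v)>a')\ge b\qquad\mbox{for }a'<a
\end{equation}
whenever $(a,b)$ is in the convex hull of $\bigcup_l{\cal C}_{i_l}$. Write $(a,b)=\sum_\kappa\theta_\kappa(a_\kappa,b_\kappa)$ as a finite convex combination, with the terms listed in the order of the chain.

Given $\e>0$, choose one compact $K\ni x$ for which \eqref{attain} holds for all $\kappa$. Choose corresponding block lengths $n_\kappa$, which may be as large as we wish. Apply Lemma \ref{lem glue} with $\lfloor(1-\e)\theta_\kappa t/n_\kappa\rfloor$ consecutive blocks of type $\kappa$, for each $\kappa$ in turn. For a block of type $\kappa$ with index $i$, the set ${\cal B}_j$ is $\{g:\|\pi_ig\|\ge c_Ke^{(a_\kappa-\e)n_\kappa}\}$, where $c_K$ comes from \eqref{compare}.

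The number of blocks is $k\le t/\min n_\kappa$. If the $n_\kappa$ are large enough, then for large $t$ the resulting time $u$ lies in $[(1-2\e)t,t]$. Moreover each factor of the form $c^k$ in Lemmas \ref{lem glue} and \ref{lem alg}, and also $c_K^k$, is at least $e^{-\e t}$. Those lemmas give
\[
\PP\bigl(x_u\in K,\ \|v_u\|\ge e^{(a-C\e)t}\bigr)\ge e^{(b-C\e)t},
\]
with $C$ independent of $\e$. By {\bf (M)}, the conditional probability that $\|\Phi_{u,t}^{\pm1}\|\le e^{C\e t}$ is at least $1/2$ for large $t$. Letting $\e\to0$ proves \eqref{hull}. It extends at once to the closed convex hull ${\cal C}$.

Now suppose $J=J_{\bf i}(a)<\infty$. We claim that $(a,-J)\in{\cal C}$. Otherwise there are $p,p'\ge0$ with
\[
pa-p'J>\sup\{p\tilde a+p'\tilde b:(\tilde a,\tilde b)\in{\cal C}\}.
\]
Since $\tilde b\le0$ on ${\cal C}$, we may increase $p'$ slightly, and then normalize to $p'=1$. Lemma \ref{lem attain} gives $pa-J>\Lambda_{\bf i}(p)$, contrary to the definition of $J$. Minimizing over chains proves the first bound.

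For the second, use the same argument with ${\cal C}_0$ and $-\lambda_t$. Here ${\cal B}_j=\{g:\|g\|\le C_Ke^{-(a_\kappa-\e)n_\kappa}\}$, and Lemma \ref{lem alg} is replaced by the inequality $\|g_kf_k\cdots g_1f_1\|\le\delta^{-k}\prod\|g_j\|$. This gives \eqref{hull} for $-\lambda_t$, and the separation argument is unchanged.
\end{proof}

\subsection{The zero of the rate function}

\begin{lemma}\label{lem conc} If $E$ is irreducible, there is $\lambda\in\R$ such that $\PP(|\lambda_t(v)-\lambda|>\e)$ decays exponentially for all $v\ne0$ and $\e>0$.
\end{lemma}

\begin{proof}
Take any compact $K$ with $\Lambda_K(0)<0$ and $|\partial K|=0$. Such sets exhaust $M$, so it is enough to treat vectors over $K$. Let $\tau_k$ be the successive integer return times to $K$. The directions $\theta_k$ of $v_{\tau_k}$ form a Markov chain on the compact space $PE|_K$, with kernel $P$, say. By {\bf (M)} and the Cauchy-Schwarz inequality, $\tau_1$ and $|\log\|v_{\tau_1}\||$ have a bounded exponential moment for unit $v$ over $K$. Almost surely $x_n\notin\partial K$ for all $n\ge1$. So $P$ is Feller, and
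\[
f_a(v)=\E[\log\|v_{\tau_1}\|-a\tau_1]
\]
is continuous.

For an ergodic $P$-invariant probability $\mu$, define $\chi(\mu)$ by $\int f_{\chi(\mu)}d\mu=0$. Birkhoff's theorem and the second part of Lemma \ref{lem gaps} show that $\lambda_t(v)\to\chi(\mu)$ in probability for $\mu$-almost every $v$.

We claim that $\chi(\mu)$ does not depend on $\mu$. Let $\mu'$ be ergodic and $a<\chi(\mu')$. The projection of $\mu'$ to $K$ is absolutely continuous, so $\int_K\PP^y(\|\Phi_t\|\ge e^{at})dy$ stays bounded away from zero as $t\to\infty$. Take any $v\ne0$ over $x\in K$, and let $w=\gamma_x^{-1}v$. Irreducibility gives $\A w=E_o$. So for each linear map $G$ defined on $E_o$ there is $\ell\in\A^*$ with $\|\ell\|\ge c\|G\|$ and $|\ell(f)|\le\|Gfw\|$ for all $f$. Condition on the position at the end of a connecting interval and on the subsequent evolution, and use \eqref{beta}. This gives
\[
\sum_{u\in\T}\PP\bigl(\|v_{u+t}\|\ge c\,e^{at}\bigr)\ge\delta\int_K\PP^y(\|\Phi_t\|\ge e^{at})dy .
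\]
Choosing $v$ typical for $\mu$ gives $\chi(\mu)\ge a$, and the claim follows. Call the common value $\lambda$.

Put $f=f_{\lambda+\e}$. Then $\int fd\mu\le-\e$ for every invariant probability $\mu$. Limit points of Ces\`aro averages of the chain are invariant, so $n^{-1}\sum_{j<n}P^jf\le-\e/2$ everywhere, for some $n$. The bounded function $g=n^{-1}\sum_{j<n}\sum_{i<j}P^if$ therefore satisfies $f+Pg-g\le-\e/2$. Thus the increments of
\[
S_k=\log\|v_{\tau_k}\|-(\lambda+\e)\tau_k+g(\theta_k)
\]
have conditional mean at most $-\e/2$ and a bounded conditional exponential moment. For small $s>0$, $e^{sS_k}$ is then a supermartingale, so $\PP(\sup_kS_k>\e t)\le Ce^{-s\e t}$. With the second part of Lemma \ref{lem gaps}, this shows that $\PP(\lambda_t(v)>\lambda+C\e)$ decays exponentially. The lower deviation is treated in the same way, using $-f_{\lambda-\e}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm ldp} and \ref{thm vector}}

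Propositions \ref{prop upper} and \ref{prop lower} give \eqref{tails}. Apply Theorem \ref{thm eigen} to $F$. No proper invariant sub-bundle of $F$ contains $v$, so part (ii) of that theorem completes the proof of Theorem \ref{thm vector}.

The norm $\|\Phi_t\|$ is comparable to the maximum of $\|\Phi_tv\|$ over a basis of $E_x$. A sequence is a chain for $E$ exactly when it is a chain for the sub-bundle generated by some basis vector. So \eqref{tails} also holds with $\lambda_t$ and $J_E$ in place of $\lambda_t(v)$ and $J_F$.

Let $\lambda^i$ be the constant of Lemma \ref{lem conc} for $F^i$, and put $\lambda=\max_i\lambda^i$. Then $\Lambda_i(p)\ge p\lambda^i$ for $p\ge0$, so each $J_{\bf i}$ vanishes somewhere. Let $a>\lambda$. Proposition \ref{prop lower} and Lemma \ref{lem conc}, applied to $F^i$, show that $\Lambda_i(p)<pa$ for some $p>0$. Since $\Lambda_i$ is convex and $\Lambda_i(0)=0$, this holds for all small $p>0$. Hence $J_E(a)>0$.

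For $a<\lambda$, the inequality $\|\Phi_t\|\ge\|\Phi^i_t\|$ and Lemma \ref{lem conc} show that $\PP^x(\lambda_t\le a)$ decays exponentially. Proposition \ref{prop lower} then gives $J_-(a)>0$ for all $a<\lambda$.

It follows that $\lambda_t\to\lambda$ in probability. By the upper bounds and lower semicontinuity, $J_E=0$ on $(-\infty,\lambda]$ and $J_-=0$ on $[\lambda,\infty)$. So $I$ is well defined and lower semicontinuous, and vanishes only at $\lambda$. It has compact level sets because $\Lambda(-1)$ and the $\Lambda_i(1)$ are finite.

The upper bound for closed sets follows from the two tail bounds. For the lower bound, let $a>\lambda$ with $J_E(a)<\infty$. Each $J_{\bf i}$ is convex and non-decreasing and vanishes somewhere, so it is strictly increasing where it is positive and finite. Hence $J_E(a+\e)>J_E(a)$, and
\[
\PP^x(|\lambda_t-a|<\e)=\PP^x(\lambda_t>a-\e)-\PP^x(\lambda_t\ge a+\e)\ge e^{-J_E(a)t-o(t)}.
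\]
The case $a<\lambda$ is the same with $J_-$, and the case $a=\lambda$ is immediate. This proves the large deviation principle.

The moments converge for $p>0$ by Theorem \ref{thm eigen}(ii). For $p\ge0$, the version of \eqref{hull} for $-\lambda_t$ and Lemma \ref{lem attain} give
\[
\liminf_{t\to\infty}\frac1t\log\E^x\|\Phi_t\|^{-p}\ge\sup_{{\cal C}_0}(pa+b)\ge\Lambda(-p),
\]
so the negative moments converge too. Finally, if $E$ is irreducible then $q=1$ and $\Lambda_1=\Lambda$. In that case $I=\max(J_-,J_E)$ is the Legendre transform of $\Lambda$. \qed

\section{Proof for Section \ref{sec counter}}\label{sec counter proof}

The example uses the classical fact that the extent to which $SL_2(\mathbb Z)$ can shrink a vector depends on the arithmetic of its direction.

Let $S=\widetilde S/\Gamma$ be a closed orientable surface of genus $2$, with universal cover $\widetilde S$. The group $\Gamma$ maps onto a free group of rank two, so there is a surjective homomorphism $\varrho:\Gamma\to SL_2(\mathbb Z)$. Put
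\[
M=(\widetilde S\times\mathbb T^2)/\Gamma,\qquad g\cdot(y,z)=(gy,\varrho(g)z).
\]
Choose finitely many vector fields spanning $TS$, and finitely many sections spanning the flat bundle $(\widetilde S\times\R^2)/\Gamma$. They lift to $\Gamma$-invariant vector fields on $\widetilde S\times\mathbb T^2$ whose coefficients do not depend on $z$. Take the induced fields on $M$ as $X_1,\ldots,X_m$, with $X_0=0$. The equation \eqref{x} is then elliptic.

Lift the solution to $(y_t,z_t)$, with a fixed starting point. The lifted flow commutes with translations of $\mathbb T^2$, so its derivative carries a vertical vector $v\in\R^2$ to the same vertical vector. Let $D\subset\widetilde S$ be a relatively compact open set whose translates cover $\widetilde S$. For the Riemannian norm on $M$ we have
\begin{equation}\label{vert}
\|v_t\|\asymp|\varrho(g)^{-1}v|\qquad\mbox{when }y_t\in gD .
\end{equation}

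If $v$ has rational direction, \eqref{vert} gives $\|v_t\|\ge c(v)>0$ for all $t$. Hence, for all large integers $n$,
\begin{equation}\label{rat}
\E\|v_n\|^{-n}<\exp(n^{3/2}).
\end{equation}

Next choose $h\in\Gamma$ and $v^*\ne0$ with $\varrho(h)^{-1}v^*=\kappa v^*$ and $0<\kappa<e^{-3}$. By ellipticity and $\Gamma$-invariance there is $C_0$ such that, for every $g$, the process $y_t$ moves from any point of $gD$ into $ghD$ in unit time with probability at least $e^{-C_0}$. So $\PP(y_n\in gh^nD)\ge c(g)e^{-C_0n}$ for $n\ge1$. If $v$ is parallel to $\varrho(g)v^*$, then \eqref{vert} gives, for all large $n$,
\begin{equation}\label{hyp}
\PP(\|v_n\|<e^{-2n})>e^{-(C_0+1)n}.
\end{equation}

For fixed $n$, each of \eqref{rat} and \eqref{hyp} defines an open set of vertical unit vectors. The rational directions are dense, and so is the $SL_2(\mathbb Z)$-orbit of the direction of $v^*$. By Baire's theorem some $v$ satisfies each of \eqref{rat} and \eqref{hyp} for infinitely many $n$.

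Suppose that $\lambda_t(v)$ satisfied a large deviation principle. By \eqref{hyp} and the upper bound, the infimum of the rate function over $(-\infty,-2]$ would be at most $C_0+1$. The lower bound would then give
\[
\liminf_{t\to\infty}t^{-1}\log\PP(\lambda_t(v)<-1)\ge-C_0-1.
\]
But \eqref{rat} gives $\PP(\lambda_n(v)<-1)\le\exp(n^{3/2}-n^2)$ for infinitely many $n$, a contradiction.

Finally let $p<0$. By \eqref{rat} and Jensen's inequality, $\liminf t^{-1}\log\E\|v_t\|^p\le0$. By \eqref{hyp}, $\limsup t^{-1}\log\E\|v_t\|^p\ge2|p|-C_0-1$, which is positive for large $|p|$. \qed

\begin{thebibliography}{99}\small
\bibitem{Arn} L. Arnold. A formula connecting sample and moment stability of linear stochastic systems. \emph{SIAM J. Appl. Math.} 44 (1984).
\bibitem{AOP} L. Arnold, E. Oeljeklaus and E. Pardoux. Almost sure and moment stability for linear It\^o equations. In \emph{Lyapunov Exponents}, Lecture Notes in Math. 1186, Springer, 1986.
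\bibitem{BCGM} V. Bansaye, B. Cloez, P. Gabriel and A. Marguet. A non-conservative Harris ergodic theorem. \emph{J. London Math. Soc.} 106 (2022).
\bibitem{BM} P. G. Barrientos and D. Malicet. Limit theorems for random matrix products with a simple top Lyapunov exponent. arXiv:2610.12678.
\bibitem{Bax} P. H. Baxendale. Moment stability and large deviations for random dynamical systems on non-compact manifolds. arXiv:2507.16092.
\bibitem{BS} P. H. Baxendale and D. W. Stroock. Large deviations and stochastic flows of diffeomorphisms. \emph{Probab. Theory Related Fields} 80 (1988).
\bibitem{BBPS} J. Bedrossian, A. Blumenthal and S. Punshon-Smith. A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations. \emph{Invent. Math.} 227 (2022).
\bibitem{BQ} Y. Benoist and J.-F. Quint. Central limit theorem for linear groups. \emph{Ann. Probab.} 44 (2016).
\bibitem{BBBE} A. Blessing, A. Blumenthal, M. Breden and M. Engel. Detecting random bifurcations via rigorous enclosures of large deviations rate functions. arXiv:2408.12556.
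\bibitem{Dau} L. Daures. Large deviations for non-irreducible Markov chains on Euclidean spaces. arXiv:2604.21663.
\bibitem{Feng} D.-J. Feng. Lyapunov exponents for products of matrices and multifractal analysis, II. \emph{Israel J. Math.} 170 (2009).
\bibitem{FKa} D.-J. Feng and A. K\"aenm\"aki. Equilibrium states of the pressure function for products of matrices. \emph{Discrete Contin. Dyn. Syst.} 30 (2011).
\bibitem{FS} G. Ferr\'e and G. Stoltz. Large deviations of empirical measures of diffusions in weighted topologies. \emph{Electron. J. Probab.} 25 (2020).
\bibitem{FK} H. Furstenberg and Y. Kifer. Random matrix products and measures on projective spaces. \emph{Israel J. Math.} 46 (1983).
\bibitem{GL} Y. Guivarc'h and \'E. Le Page. Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016).
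\bibitem{IK} K. Ichihara and H. Kunita. A classification of the second order degenerate elliptic operators and its probabilistic characterization. \emph{Z. Wahrsch. Verw. Gebiete} 30 (1974).
\bibitem{Kre} A. J. Krener. A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. \emph{SIAM J. Control} 12 (1974).
\bibitem{Kun} H. Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.
\bibitem{MSH} J. C. Mattingly, A. M. Stuart and D. J. Higham. Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise. \emph{Stochastic Process. Appl.} 101 (2002).
\bibitem{MT} S. Meyn and R. L. Tweedie. \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press, 2009.
\bibitem{NN} P. Ney and E. Nummelin. Markov additive processes I, II. \emph{Ann. Probab.} 15 (1987).
\bibitem{Sert} C. Sert. Large deviation principle for random matrix products. \emph{Ann. Probab.} 47 (2019).
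\bibitem{Str} D. W. Stroock. On the rate at which a homogeneous diffusion approaches a limit, an application of large deviation theory to certain stochastic integrals. \emph{Ann. Probab.} 14 (1986).
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. \emph{Proc. Sixth Berkeley Symp.} III, 1972.
\bibitem{Vil} D. Villemonais. Quasi-compactness for dominated kernels with application to quasi-stationary distribution theory. arXiv:2510.19573.
\bibitem{Wu} L. Wu. Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems. \emph{Stochastic Process. Appl.} 91 (2001).
\end{thebibliography}

\end{document}
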